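\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,algorithm,algorithmic}

\newcommand{\dem}{\mathrm{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ctr}{\mathrm{ctr}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Traffic-Redundancy Aware Network Design with Arbitrary Demands:\\ Planar, Minor-Free and Doubling Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study information networks in which a link is charged once for each distinct packet that it carries. Each client wants a set of packets and must be connected to its server by a single path. This problem, traffic-redundancy aware network design (RAND), has a constant factor approximation when the demand sets are laminar. For arbitrary demand sets the best known guarantee has been the $O(\log n)$ given by tree embeddings, even in planar graphs. Here $n$ is the number of nodes.

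We give a randomized $O(\log\log n)$ approximation for arbitrary demand sets and any number of servers. It applies to planar graphs, to every proper minor-closed family, and to metrics of bounded doubling dimension. The same ratio follows for multicommodity uniform buy-at-bulk network design in these networks.

We also show that, as a function of the number of nodes, this is optimal for RAND in planar graphs. Already with one server in a series-parallel graph, the natural LP has integrality gap $\Omega(\log\log n)$, and approximation within some factor $\Omega(\log\log n)$ is Unique-Games-hard.
\end{abstract}

\section{Introduction}

Routers can copy data, so a link that serves many clients needs to carry each packet only once. Barman and Chawla~\cite{BC12} modeled the resulting savings as the traffic-redundancy aware network design problem, or RAND. We are given a graph and a set of clients, each of which wants a set of packets from a server. We must choose one path per client. A link costs its length times the total size of the distinct packets on it. Equivalently, each packet pays for the union of the paths of the clients that want it.

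The difficulty is that one path must suit all of a client's packets, while each packet would like its clients to follow its own Steiner tree. These preferences can be reconciled when the demand sets form a laminar family. For that case Barman and Chawla gave an $O(\log P)$ approximation, where $P$ is the number of packets. Barman, Chawla and Umboh~\cite{BCU14} improved the ratio to $2$ and asked about more general, non-laminar demands.

Such demands are the typical ones, since the lists of films that two households watch are rarely nested or disjoint. The only known approach to them is to embed the network in a random tree, which gives an $O(\log n)$ approximation~\cite{HST05,FRT03}. This approach gains nothing from the geometry of the network, because tree embeddings lose $\Omega(\log n)$ even in series-parallel graphs~\cite{GNRS04}. We show that in planar and low-dimensional networks the true loss is exponentially smaller.

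\paragraph{Our results and techniques.}

We give an $O(\log\log n)$ approximation for RAND with arbitrary demands and arbitrary servers in graphs that have sparse partitions with constant parameters. These include minor-free graphs, doubling metrics, and point sets in Euclidean space of fixed dimension.

The result follows from a rounding theorem that does not mention packets (Theorem~\ref{thm:round}). Using shared random bits, we turn every unit flow into a single path. For \emph{every} set of flows, the union of their paths has expected length $O(\log\log n)$ times the length $|y|$ of the pointwise maximum $y$ of the flows. Since the rounding never looks at the demands, it also handles costs that arise from exponentially many packets. In particular, it gives an $O(\log\log n)$ approximation for multicommodity uniform buy-at-bulk network design. We know of no earlier sublogarithmic guarantee for that problem in planar graphs.

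Rounding all flows at one distance scale costs $O(|y|)$, and a tree embedding pays this at each of $\log n$ scales. Our algorithm refines a route from coarse scales to fine ones, and buys a shortest-path connection only where the flow stops looking like a single line. We show that, summed over all scales, the places where $y$ does not look like a single line have total size $O(|y|)$.

Two obstacles remain. First, pieces of a route that are bought at different scales must be joined, and flows that cannot see each other must join them at the same few places. We use a sparse random set of \emph{gates} for this. Second, a flow can leak away from its line a little at every scale, so that no single scale can pay for a purchase. We handle this with exponentially distributed stopping thresholds.

Slow leakage is also the source of our lower bound (Theorem~\ref{thm:lower}). For one server in a series-parallel graph we prove an integrality gap of $\Omega(\log\log n)$ and matching Unique Games hardness. The hard instances have many clients per node, and exponentially many in all. The two bounds therefore match as functions of the number of nodes, but not of the input size. We prove no lower bound for doubling metrics or for buy-at-bulk.

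\paragraph{Related work.}

Hayrapetyan, Swamy and Tardos~\cite{HST05} introduced network design with submodular edge costs. RAND is the case of coverage functions. It includes the maybecast problem of Karger and Minkoff~\cite{KM00}, with arbitrary correlations between the clients. Besides laminar demands, \cite{BCU14} treats sunflower demands in certain unweighted graphs, with a logarithmic ratio.

Uniform buy-at-bulk has a constant factor approximation for one source~\cite{GMM01} and an $O(\log n)$ approximation in general~\cite{AA97,FRT03}. In planar and minor-free graphs the ratio $O(\log n)$ can be achieved obliviously to the demands~\cite{SBI10,Fil24}. Andrews~\cite{And04} showed that in general graphs a ratio of $\log^{1/4-\epsilon}n$ would give randomized quasi-polynomial algorithms for NP. Some restriction on the graph is therefore needed in our results.

Doubly logarithmic ratios are known for problems in which a client chooses a facility or a day rather than a path. Bosman and Olver~\cite{BO20} obtained one for submodular joint replenishment, and Abbasi et al.~\cite{ABB24} for submodular facility location. The latter is optimal in the value-oracle model~\cite{ENN26}. Our thresholds are a randomized form of the level-set argument of Bosman and Olver.

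Our gates resemble Arora's portals~\cite{Aro98}. The principle that a short connected set is flat at most places and scales goes back to Jones~\cite{Jon90}; we prove the version that we need directly. Our lower bound uses the diamond graphs of Imase and Waxman~\cite{IW91} and an adversary reminiscent of the parking permit problem~\cite{Mey05}. The passage from gap to hardness follows~\cite{MNRS08,EVW13}, with a test in the style of Bansal and Khot~\cite{BK09}.

\section{Problem definition and preliminaries}

An instance of RAND consists of an undirected graph $G$ with $n$ nodes and edge lengths $c_e>0$, a set $\Pi$ of packets with weights $w_p$, and a set $T$ of terminals. Terminal $t$ has a location, a server, and a demand $\dem(t)\subseteq\Pi$. Terminals may share a location. Let $T_p=\{t:p\in\dem(t)\}$. A solution gives each terminal a path $P_t$ to its server, and costs $\sum_p w_p\,|\bigcup_{t\in T_p}P_t|$.

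Here $|H|$ is the total length of a subgraph $H$. Likewise $|y|=\sum_e c_ey_e$ for a vector $y$ on the edges, and $|\nu|$ is the total mass of a measure $\nu$. We write $d$ for the shortest path metric and $B(v,R)$ for a ball.

A \emph{unit flow} $x$ is a probability distribution on the paths between two nodes, its \emph{ends}, and $x_e$ is the probability of using $e$. The natural LP relaxation is
\begin{align*}
\text{minimize}\quad&\textstyle\sum_p w_p\,|y_p|\\
\text{subject to}\quad&x_t\text{ is a unit flow from $t$ to its server}&&\forall t,\\
&y_{p,e}\ge x_{t,e}&&\forall p,\ t\in T_p,\ e.
\end{align*}

We call a family of graphs \emph{sparsely partitionable} if there are constants $\sigma,\tau$ with the following property. For every graph in the family and every $R>0$, we can partition the nodes in polynomial time into clusters of $d$-diameter at most $\sigma R$, so that each ball of radius $R$ meets at most $\tau$ clusters. Graphs of bounded doubling dimension form such a family~\cite{JLN05}. So do the weighted graphs that exclude a fixed minor~\cite{KPR93,Fil20}.

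We use two classical facts. First, if the capacities $y$ support a unit flow between each of several pairs separately, then some forest of length at most $2|y|$ connects all the pairs~\cite{GW95}. Second, for a finite measure $\mu$ on the line, let $\M\mu(h)=\sup_{R>0}\mu([h-R,h+R])/2R$ be its Hardy--Littlewood maximal function. The set $\{\M\mu>\lambda\}$ has measure $O(|\mu|/\lambda)$, and $\int(\M f)^2=O(\int f^2)$ for every function $f\ge0$~\cite{Ste70}.

\section{An $O(\log\log n)$ approximation for RAND}

In this section $G$ belongs to a sparsely partitionable family, and hidden constants depend only on $\sigma$ and $\tau$. We describe a procedure that turns a unit flow $x$ into a path $P(x)$ between its ends. It sees only $G$, $x$, and random bits shared by all flows. Fix a finite set $S$ of unit flows and let $y_e=\max_{x\in S}x_e$. Our goal is to show that
\begin{equation}\label{eq:goal}
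\E\,\Bigl|\bigcup_{x\in S}P(x)\Bigr|=O(\log\log n)\,|y|.
\end{equation}

\paragraph{Preprocessing.}

Let $\Gamma$ be the least power of $16$ that exceeds both $\log^8 n$ and a sufficiently large constant, and let $\rho_j=\Gamma^j$. Let $d_x$ be the distance between the ends of $x$, so that $d_x\le|y|$ for $x\in S$.

If paths longer than $2n^2d_x$ carry at least half of $x$, then $d_x\le|y|/n^2$, and we let $P(x)$ be a fixed shortest path. These paths have total length at most $|y|$. Otherwise we discard the long paths and rescale $x$, which at most doubles $y$.

Next we group the flows by $\lfloor\log_n d_x\rfloor$ and treat each group separately. Within a group, scale the lengths so that $n\rho_6\le d_x<n^2\rho_6$. Let $k=O(\log n)$ be the least integer with $\rho_k\ge2n^4\rho_6$, and delete the edges longer than $\rho_{k+4}$. No flow of the group uses them, and no distance below $\rho_{k+4}$ changes. The remaining graph has total length $O(n^6d_x)$. Hence the groups more than seven below the highest one that meets $S$ contribute $O(|y|)$ in all. It suffices to prove~\eqref{eq:goal} for one group.

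Finally we subdivide the edges into pieces of length at most $1$, and view the graph as a continuous metric space. Our estimates leave room to round any point to a nearby vertex.

The subdivided graph still has sparse partitions at each radius $R$ with $1\le R\le\rho_{k+3}$. To see this, take a partition of the original nodes for radius $6R$. Put each new vertex within $3R$ of an original node in the cluster of the nearest such node, and cut the rest of each edge into intervals of length about $R$. A ball of radius $R$ centered within $2R$ of an original node meets at most $\tau$ clusters. Any other such ball lies inside one original edge and meets $O(1)$ clusters.

After enlarging $\sigma$ and $\tau$, we can thus fix a partition $\mathcal C_R$ for each power of two $R$ that we use. Its clusters have diameter at most $\sigma R$, and each ball of radius $8R$ meets at most $\tau$ of them. We take $\sigma$ to be a power of two. Choose a center in each cluster, and let $\ctr_R(v)$ be the center of the cluster of $v$.

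\paragraph{Cells, links and hops.}

A \emph{$j$-cell} is a cluster of $\mathcal C_{\rho_j}$. We name a cell by its center, and measure distances $d(u,\cdot)$ from the center. For a $j$-cell $u$ let $\rho(u)=\rho_j$ and $b(u)=2^{10}\sigma\rho_j$. A walk \emph{visits} $u$ if one of its vertices is within $\rho(u)$ of some vertex of the cell. That vertex of the walk is then within $b(u)/512$ of $u$.

The \emph{size} of the \emph{link} between cells $u$ and $v$ is the least power of two $R\ge\max\{b(u),b(v),d(u,v)\}$. The link itself is the walk through
\[
u,\ \ctr_{b(u)}(u),\ \ctr_{2b(u)}(u),\ \dots,\ \ctr_R(u),\ \ctr_R(v),\ \dots,\ \ctr_{b(v)}(v),\ v,
\]
whose \emph{steps} are fixed shortest paths between consecutive points.

A \emph{family} is a set of walks with nonnegative weights. Its \emph{load} on an edge is the weighted number of traversals. A \emph{hop of level $j$} for the flow $x$ is a triple $(a,a',\W)$ with the following properties.
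\begin{itemize}[nosep]
\item The ends $a$ and $a'$ are cells of level $j$ or $j+1$.
\item Each walk of $\W$ runs between a visit to $a$ and a visit to $a'$, and lies in $B(a,10\rho_{j+2})$.
\item The family $\W$ has load at most $24x$. Its total weight, the \emph{value} $\val$ of the hop, lies in $[1/2,1]$.
\end{itemize}

Within such a hop we look for $(j-1)$-cells through which the flow passes. Let $r=\rho_j/10$. A walk \emph{skips} a $(j-1)$-cell $m$ if it has a subwalk in $B(m,r)$ that does not visit $m$ and whose endpoints are at least $1.5r$ apart. The \emph{score} of $m$ is the weight of the walks of $\W$ that visit $m$ and do not skip it.

\paragraph{Main algorithm.}

There are two kinds of shared random choices, all independent. Each cell of level $3,\dots,k$ is made a \emph{gate} with probability $\Gamma^{-1/2}$. Each level $j$ gets a \emph{threshold} $\phi_j$, equal to $1/2$ plus an exponential random variable of rate $\alpha=2\ln k$.

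The first phase replaces $x$ by a chain of hops that climbs from each end to a coarse level. Let $o$ be an end of $x$ and let $j\ge4$. Follow each path of $x$ from $o$ until it first reaches distance $\rho_{j+1}$ from $o$, ignoring the paths that never do. An \emph{exit} of $o$ at level $j$ is a $j$-gate at distance between $\rho_{j+1}/4$ and $\rho_{j+1}$ from $o$ that is visited by weight at least $1/8$ of these initial segments.

Level $j$ is \emph{confining} if paths of diameter less than $4\rho_{j+1}$ carry more than half of $x$. Let $j^*\le k$ be the least level $j\ge4$ such that either $j$ is confining, or $\rho_j>d_x$ and some end has no exit at level $j$. For $3\le j<j^*$, let $a_j(o)$ be an exit of $o$ at level $j$ if there is one. Otherwise, and always for $j=3$, let it be the $j$-cell containing $o$, which we call a \emph{home cell}.

There is a family of weight $1$ and load at most $8x$ from $o$ to a visit to $a_j(o)$. For an exit we truncate and rescale the segments that visit it. For a home cell we use the trivial walk. Joining two such families at $o$ gives a hop of level $j$ between $a_j(o)$ and $a_{j+1}(o)$.

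Let $o'$ be the other end. If $j^*$ is confining, we get a hop of level $j^*-1$ between $a_{j^*-1}(o)$ and $a_{j^*-1}(o')$ by joining their families through the paths of small diameter, rescaled to weight $1$. If not, we buy the link between these two cells, and call it the \emph{closing link}, of level $j^*-1$. The hops made so far are \emph{initial}, and have value $1$. We also buy a fixed shortest path from each end $o$ to $a_3(o)$. Over all flows these paths have length at most $n\sigma\rho_3=O(|y|)$.

The second phase routes the hops. A hop $(a,a',\W)$ of level $3$ is routed by buying the link between $a$ and $a'$. A hop of level $j\ge4$ is routed by calling $\textsc{Split}(a,a',1)$, given in Algorithm~\ref{alg:split}. In stage~1 it bisects the hop at gates and tries to pass the pieces to the next level. In stage~2 it bisects a rejected piece further, so that the piece can be bought with small links.

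\begin{algorithm}[ht]
\caption{$\textsc{Split}(u,v,\mathit{stage})$, within a hop $(a,a',\W)$ of level $j\ge4$}
\label{alg:split}
\begin{algorithmic}[1]
\STATE Let $D=d(u,v)$. If $D\le\max\{b(u),b(v)\}$, buy the link between $u$ and $v$ and return.
\IF{$\mathit{stage}=1$ and $D\le\rho_j$}
\STATE \label{st:child} From each walk of $\W$ take a subwalk in $B(u,2\rho_j)$ between a visit to $u$ and a visit to $v$, if it has one. Call the resulting family $\W'$.
\STATE If $\W'$ has weight at least $\phi_j$, route $(u,v,\W')$ as a hop of level $j-1$ and return. Otherwise \emph{reject} the pair $(u,v)$ and set $\mathit{stage}=2$.
\ENDIF
\STATE \label{st:mid} Among the $(j-1)$-cells $m$ with $d(u,m),d(m,v)\le2D/3$, choose a \emph{midpoint} of largest score. If $\mathit{stage}=1$, consider only gates.
\STATE If there is a midpoint $m$ and its score is at least $1/4$, call $\textsc{Split}(u,m,\mathit{stage})$ and $\textsc{Split}(m,v,\mathit{stage})$. Otherwise buy the link between $u$ and $v$.
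\end{algorithmic}
\end{algorithm}

The purchases form a walk between the ends of $x$, and $P(x)$ is a path inside it. Each split multiplies the distance by a factor in $[1/3,2/3]$. So the recursion has depth $O(\log n)$, the running time is polynomial, and the cells produced below a pair $(u,v)$ lie within $2d(u,v)$ of $u$. Since $b(a),b(a')>\rho_j$, a pair that reaches Step~\ref{st:child} consists of two $(j-1)$-gates and has $\rho_j/3<D\le\rho_j$.

A link bought within a hop of level $j$ has \emph{level} $j$. It is \emph{regular} if it joins two $(j-1)$-cells $u,v$ with $d(u,v)\le b(u)$. All other links, including closing links, are \emph{irregular}. Regular links are bought only below rejected pairs.

\paragraph{A nearly straight forest.}

We charge the links to a forest that depends only on $y$ and the gates. The \emph{vicinity} of a cell $u$ is the set of edges within $3\rho(u)$ of its vertices. An edge lies in at most $\tau$ vicinities per level. A gate $u$ is \emph{busy} if $\sum c_ey_e\ge\rho(u)/100$, where the sum is over its vicinity.

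\begin{lemma}\label{lem:Z}
There is a forest $Z$, depending only on $y$ and the gates, with the following properties. For each $x\in S$, the ends of $x$ and all exits and stage-1 midpoints used in routing $x$ lie in one component $K$ of $Z$. These gates are busy, and $\diam K\ge\rho_j$ for all $j<j^*$. Moreover, $Y=|y|+|Z|+\sum_{u\text{ busy}}\rho(u)$ has expectation $O(|y|)$.
\end{lemma}
\begin{proof}
For every gate $u$ and every edge $e$ in its vicinity, add capacity $c_ey_e/\rho(u)$ along a shortest path from $e$ to $u$. Call the result $y^+$. Then $\E|y^+|=(1+O(k\Gamma^{-1/2}))|y|=O(|y|)$. Let $Z$ be a forest of length at most $200|y^+|$ that connects all pairs between which $y^+$ supports a flow of value $1/100$. At most $100\tau|y|/\rho_j$ cells of level $j$ would be busy if they were gates. This gives the bound on $\E Y$.

A stage-1 midpoint $u$ that is used is visited by walks of total weight at least $1/4$. Each has length at least $\rho(u)$ in the vicinity of $u$, since the ends of its hop are far apart. These walks are parts of the walks of one initial hop, which all pass through a fixed end of $x$ and have load at most $24y$. Divide the weights by $24$. This shows that $u$ is busy, and that $y^+$ supports a flow of value $1/96$ from that end to $u$. The argument for exits is the same.

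Finally, if $j<j^*$, then either $\rho_j\le d_x$ or $K$ contains an exit of level $j$. In both cases $\diam K\ge\rho_j$.
\end{proof}

We now straighten $Z$ one level at a time. Define the \emph{reach} of a component $K$ of $Z$ to be $\ell_K=C_0\diam K$, where $C_0=2^{13}\sigma$. Let $N_i$ be a maximal $\rho_i$-separated set of vertices in the components of reach at least $\rho_i$. Give each vertex of $N_i$ a partner in its own component, at distance at least $\rho_i/2C_0$. The balls of this radius around $N_i$ are disjoint, so $N_i$ has $O(|Z|/\rho_i)$ vertices.

Let $F_0=Z$. For $1\le i\le k+6$, consider the subgraphs $F$ that connect all the partner pairs of $N_i,N_{i+1},\dots$, and let $F_i$ be one that minimizes
\[
|F\cap F_{i-1}|+1.01\,|F\setminus F_{i-1}|+\rho_{i-1}\cdot(\text{number of components of }F).
\]
Let $d_i$ be the metric obtained by multiplying the lengths of the edges outside $F_{i-1}$ by $1.01$.

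\begin{lemma}\label{lem:F}
\begin{enumerate}[label=(\alph*),nosep]
\item $\sum_i(|F_i\setminus F_{i-1}|+|F_{i-1}\setminus F_i|)=O(|Z|)$.
\item $F_i$ is the union of $O(|Z|/\rho_i)$ shortest paths of $d_i$, which we call its \emph{segments}.
\item Suppose that a vertex of a segment is at $d_i$-distance at least $\rho_{i-1}$ from both endpoints of the segment. Then it is at $d_i$-distance at least $\rho_{i-1}$ from every vertex of $F_i$ outside the segment.
\end{enumerate}
\end{lemma}
\begin{proof}
Only $O(|Z|/\rho_i)$ vertices are required to be connected. The components of $F_{i-1}$ that contain them form a candidate for $F_i$. Hence $|F_i|+0.01|F_i\setminus F_{i-1}|\le|F_{i-1}|+O(|Z|/\Gamma)$. Summing over $i$ bounds the total length added, and therefore the total length removed.

By minimality, $F_i$ is a forest whose leaves are required vertices. Cut it into segments at the required vertices and the branch vertices. Replacing a segment by a $d_i$-shorter path would lower the objective, which proves (b).

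Suppose that a vertex $z$ violates (c), and is close to $z'$. If $z'$ is in another component, adding a shortest path from $z$ to $z'$ lowers the objective. Otherwise the path of $F_i$ from $z$ to $z'$ begins with one of the two parts of the segment. Replacing that part by a shortest path from $z$ to $z'$ preserves connectivity and lowers the objective.
\end{proof}

\paragraph{Paying for links.}

For each level $3\le j<k$ we define a measure $\nu_j$ that records how $y$ differs from $F_{j+6}$ at scales near $\rho_j$. Write $\delta=\rho_{j-2}$.

Let $H_s(K)$ be the set of points within $\min\{s,\ell_K\}$ of $K$, and let $A_s=\bigcup_KH_s(K)$. Let $\Omega_j$ be the set of points within $\frac12\min\{\rho_{j+3},\ell_K\}$ of some component $K$ with $\diam K\ge\rho_j$. A component $K$ with $\ell_K<\delta$ is \emph{exposed} if $H_\delta(K)$ meets $\Omega_j$ and is not contained in $H_\delta(K')$ for any component $K'$ of larger diameter. The measure $\nu_j$ is the sum of:
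\begin{enumerate}[label=(\roman*),nosep]
\item length weighted by $y$, on $A_{\rho_{j+3}}\setminus A_\delta$;
\item length on $F_{j-2}\setminus F_{j+6}$;
\item an atom of mass $\rho(u)$ at each busy gate $u$ of level $j$ or $j+1$;
\item an atom of mass $\diam K$ at a vertex of $K$, for each exposed component $K$ and each component $K$ with $\ell_K\ge\delta$ and $\diam K<\rho_{j+3}$.
\end{enumerate}

\begin{lemma}\label{lem:nu}
$\sum_j|\nu_j|=O(Y)$.
\end{lemma}
\begin{proof}
The sets $A_s$ increase with $s$, so each point contributes to (i) at most five times. Part (ii) is bounded by Lemma~\ref{lem:F}(a), and part (iii) by the definition of $Y$.

For (iv) it suffices to check that each component contributes $O(1)$ times. This is clear for the second kind. If $K$ is exposed at level $j$, then $H_\delta(K)$ has diameter at most $3\delta$ and meets $\Omega_j$. So it lies in $H_{\rho_{j+3}}(K')$ for a component $K'$ of larger diameter. The set $H_s(K)$ does not grow for $s\ge\delta$, so $K$ is not exposed at any level from $j+5$ on.
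\end{proof}

The next lemma says that flow can only travel where $\nu_j$ or $F_{j+6}$ has mass.

\begin{lemma}\label{lem:mass}
Consider a family of total weight $q\le1$ whose load outside $Z$ is at most $24y$. Suppose that its walks have diameter at least $D$ and lie in a set $X\subseteq\Omega_j$. Let $X^+$ be the $4\delta$-neighborhood of $X$. Then $qD=O(\nu_j(X^+)+|F_{j+6}\cap X^+|)$.
\end{lemma}
\begin{proof}
Take a point of $X\cap A_\delta$, and a component $K$ of largest diameter such that $H_\delta(K)$ contains the point. Either $K$ is exposed, or $\ell_K\ge\delta$ and the point is within $3\delta$ of $N_{j-2}$. So each walk is covered by its part outside $A_\delta$, by the sets $H_\delta(K)$ of exposed components that meet $X$, and by the balls of radius $3\delta$ around $N_{j-2}$ that meet $X$.

The diameter of a walk is at most the length of the first part plus the sum of the diameters of the covering sets. The weighted sum of the lengths of the first parts is at most $24\nu_j(X)$, by (i). Each set $H_\delta(K)$ has diameter $O(\diam K)$ and is paid for by (iv). Around each vertex of $N_{j-2}$, the forest $F_{j-2}$ has length at least $\delta/2C_0$ in the ball of that radius, and these balls are disjoint. This length is counted by (ii) or by $F_{j+6}$.
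\end{proof}

The \emph{shadow} of a link of level $j$ and size $R$ is the set of points of $F_{j+6}$ within $R$ of one of its two cells. Let $X_j^{\rm reg}$ and $X_j^{\rm irr}$ be the unions of the shadows of the regular and the irregular links of level $j$, over all flows in $S$.

\begin{lemma}\label{lem:links}
The union of the links of level $j$ has length $O(\log\Gamma)\,(|\nu_j|+|X_j^{\rm irr}|)+O(|X_j^{\rm reg}|)$.
\end{lemma}
\begin{proof}
Let $u$ be one of the two cells of such a link, of size $R$, bought for a flow with component $K$. Let $a,a'$ be the ends of the hop or closing link concerned. By Lemma~\ref{lem:Z}, both cells meet $K$, and $\rho(a),\rho(a')\le\diam K$. Hence $R=O(\min\{\diam K,\rho_{j+2}\})$. Also $B(u,R)$ lies within $2^{11}\sigma\diam K$ of $K$ and within $O(\rho_{j+2})$ of $K$, and so it lies in $\Omega_j$.

The cell $u$ is visited by walks of diameter $\Omega(R)$ and total weight at least $1/4$. If $u$ is $a$ or $a'$, use a path in $K$. If $u$ is a midpoint, use the walks of the hop, whose diameter is at least $d(a,a')/2$. Apply Lemma~\ref{lem:mass} to pieces of these walks near $u$. Counting both $\nu_j$ and length on $F_{j+6}$ as mass, we find mass $\Omega(R')$ in $B(u,R')$ whenever $b(u)\le R'\le R$. We also find mass $\Omega(\rho(u))$ within $3\rho(u)$ of the vertices of $u$. The points of $F_{j+6}$ counted here lie in the shadow of the link.

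Now consider a collection of links whose shadows have union $X$. The first step of a link, from $u$, has length $O(\rho(u))$ and depends only on $u$. The neighborhoods of the cells of one level overlap at most $\tau$ times, and three levels occur. So the distinct first steps, and likewise the last steps, have total length $O(|\nu_j|+|X|)$.

Every other step has a scale $R'$ and length $O(R')$. It goes from $\ctr_{R'/2}(u)$ to $\ctr_{R'}(u)$, or from $\ctr_{R'}(u)$ to $\ctr_{R'}(v)$ with $d(u,v)\le R'$. Among the cells $u$ that occur at scale $R'$, take a maximal set with pairwise distances greater than $2R'$. By the sparsity of the partitions, each chosen cell accounts for at most $2\tau^2$ distinct steps. The balls $B(u,R')$ around the chosen cells are disjoint. So each scale costs $O(|\nu_j|+|X|)$. Regular links use one scale, and irregular links use $O(\log\Gamma)$ scales.
\end{proof}

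\paragraph{Good points.}

It remains to bound the shadows. Fix a level $j\ge4$, and write $F=F_{j+6}$, $\rho=\rho_{j-1}$ and $r=\rho_j/10$.

A point of a segment $\gamma$ of $F$ is \emph{central} if its $d_{j+6}$-distance from both endpoints of $\gamma$ is at least $2\rho_{j+5}$. The other points of $F$ have total length $O(|Z|/\Gamma)$. The \emph{tube} of $\gamma$ is the set of points within $\rho_{j+4}$ of its central points. By Lemma~\ref{lem:F}(c), the tubes are disjoint, and the tube of $\gamma$ meets $F$ only in $\gamma$.

Parametrize $\gamma$ by $d_{j+6}$-length, and define the \emph{height} of any point $p$ as $g(p)=d_{j+6}(\gamma(0),p)$. Then $g$ is $1.01$-Lipschitz, $g(\gamma(h))=h$, and $d(\gamma(h),\gamma(h'))\le|h-h'|$. Restrict $\nu_j$ to the tube, and let $\mu$ be its image on the real line under $g$.

A point $z=\gamma(h_0)$ is \emph{good} if it is central and $\M\mu(h_0)\le\kappa$, where $\kappa>0$ is a sufficiently small constant. The other points of $F$ are \emph{bad}. They have total length $O(|\nu_j|+|Z|/\Gamma)$. If $z$ is good, then $\nu_j(B(z,R))\le3\kappa R$ for all $R\le\rho_{j+4}$.

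Fix a good point $z=\gamma(h_0)$. A family is \emph{local} if it has weight at most $1$ and load at most $24y$, and lies in $\Omega_j\cap B(z,\rho_{j+3})$. For $s\ge\rho$, a walk \emph{strays at $(h,s)$} if it has a point whose height is within $20s$ of $h$ and whose distance from $\gamma$ is at least $s/100$. If a walk of a local family does not stray at $(h,s)$, then each of its points $p$ satisfies
\begin{equation}\label{eq:close}
|g(p)-h|\le20s\quad\Longrightarrow\quad d\bigl(p,\gamma(g(p))\bigr)\le s/40 .
\end{equation}

Suppose that the walks of a local family have diameter at least $s/100$. From each walk that strays at $(h,s)$, take a piece of diameter at least $s/400$ that stays within $s/400$ of the straying point. The $4\delta$-neighborhood of these pieces lies in the tube and misses $F$. By Lemma~\ref{lem:mass}, for a suitable constant $C$,
\begin{equation}\label{eq:stray}
\text{the walks that stray at $(h,s)$ weigh at most }\ \omega_s(h):=C\mu([h-21s,h+21s])/s .
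\end{equation}
Since $z$ is good and $\kappa$ is small, $\omega_s(h)\le1/100$ whenever $|h-h_0|\le2000s$.

Let $\omega=\omega_\rho+\omega_r$, and define
\[
W(z)=\bigl(10^4\,\M\sqrt\omega\,(h_0)\bigr)^2,\qquad
\Delta_j(z)=2W(z)+C\mu([h_0-2000r,h_0+2000r])/r .
\]
For bad points put $\Delta_j(z)=1$. We record three properties.
\begin{itemize}[nosep]
\item $(\M\sqrt\omega)^2\le\M\omega$ and $\M\omega(h_0)=O(\kappa)$. So $W(z)\le1/10$.
\item Let $J$ be an interval all of whose points are within $2000|J|$ of $h_0$. By Markov's inequality, $\omega\le W(z)$ on at least half of $J$.
\item $\int\omega=O(|\mu|)$. Applying the maximal inequality in $L^2$ to each segment gives
\end{itemize}
\begin{equation}\label{eq:Delta}
\int_F\Delta_j(z)\,dz=O(|\nu_j|+|Z|/\Gamma).
\end{equation}

We also need gates to be available at the right places. The forest $F$ depends on the gates, so we state this in terms of $y$ alone. Consider the following lists of cells, in which each cell has a \emph{defect}.
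\begin{enumerate}[label=(L\arabic*),nosep]
\item For a level $j$ and cells $a,a',u,v$, list the $(j-1)$-cells $m$ with $d(u,m),d(m,v)\le\frac23d(u,v)$. The defect of $m$ is the supremum of $\val-\mathrm{score}(m)$ over all hops $(a,a',\W)$ of level $j$, with the load bound $24x$ relaxed to $24y$.
\item For a level $i$ and vertices $o,v$, list the $i$-cells at distance between $\rho_{i+1}/4$ and $\rho_{i+1}$ from $o$. Consider the families of weight at most $1$ and load at most $y$ whose walks go from $o$ to $B(v,\rho_{i+1}/5)$ inside $B(o,2\rho_{i+1})$. The defect of $m$ is the supremum, over these families, of the weight that does not visit $m$.
\end{enumerate}
Let $M=\Gamma^{3/4}$. Let $\Ev$ be the event that, in every list with at least $M$ cells, one of the $M$ cells of least defect is a gate. Ties are broken in a fixed way. There are $n^{O(1)}$ lists, so $\Ev$ fails with probability at most $n^{O(1)}e^{-\Gamma^{1/4}}=n^{-\omega(1)}$. In the next three lemmas the gates are fixed and $\Ev$ holds.

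\begin{lemma}\label{lem:ends}
Let $z$ be good at level $j$. Let $x\in S$ have $j^*>j$ and component $K$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $d(z,K)\le\ell_K$, then $\diam K\ge\rho_{j+3}$.
\item Suppose that $i\in\{j,j+1\}$ is not confining, and that an end $o$ of $x$ has $d(z,o)\le C_0\min\{\rho_i,\diam K\}$. Then $o$ has an exit at level $i$.
\item The point $z$ is not within $2b(a)$ of an end $a$ of a hop of level $j$ for $x$. Nor is it in the shadow of a closing link of level $j$ for $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise $\nu_j$ has an atom of mass $\diam K$ within $(C_0+1)\diam K$ of $z$. This is impossible for small $\kappa$.

(b) Let $s=\rho_{i+1}$. By (a), the families in (L2) for $i$ and $o$ are local. Paths of total weight at least $1/2$ reach distance $s$ from $o$, and we cut them there. All but weight $1/100$ of them do not stray at $(h_0,s)$. By~\eqref{eq:close}, these end within $s/5$ of $\gamma(h_0+s)$ or of $\gamma(h_0-s)$. By symmetry we may assume that weight at least $0.24$ ends within $s/5$ of $v=\gamma(h_0+s)$.

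Let $J=[h_0+0.4s,h_0+0.6s]$. For $h\in J$, the $i$-cell containing $\gamma(h)$ is in the list (L2) for $i,o,v$. Every walk from $o$ to $B(v,s/5)$ has a point at height $h$, and so visits this cell unless it strays at $(h,\rho)$. Thus the cell has defect at most $\omega(h)$, which is at most $1/10$ on half of $J$. One cell accounts for heights of measure $O(\rho_i)$. So $\Omega(\Gamma)\ge M$ cells have defect at most $1/10$. By $\Ev$, some gate in the list is visited by weight at least $0.14$, and it is an exit.

(c) If $a$ is an exit or a midpoint, then it is a busy gate, and its atom contradicts the goodness of $z$. If $a$ is a home cell of level $i$, then $i$ is not confining and the end in $a$ has no exit at level $i$. This contradicts (b). For a closing link, level $j+1$ is not confining, $d_x<\rho_{j+1}$, and some end has no exit at level $j+1$. The shadow lies within $C_0\min\{\rho_{j+1},\diam K\}$ of both ends, so (b) applies again.
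\end{proof}

A pair $(u,v)$ on which \textsc{Split} is called is \emph{near} $z$ if $D=d(u,v)$ exceeds $b(u)$ and $b(v)$, and both $u$ and $v$ are within $100D$ of $z$. The next lemma is the main one of this section.

\begin{lemma}\label{lem:near}
Let $z$ be good at level $j$, and let $(u,v)$ be a pair near $z$ within a hop $(a,a',\W)$ of level $j$.
\begin{enumerate}[label=(\alph*),nosep]
\item If the pair reaches Step~\ref{st:mid}, then its midpoint exists and has score at least $\val-W(z)\ge1/4$.
\item If the pair reaches Step~\ref{st:child}, then $\W'$ has weight at least $\val-\Delta_j(z)$.
\end{enumerate}
In particular, every point of $X_j^{\rm irr}$ is bad.
\end{lemma}
\begin{proof}
The parent of a near pair is near, so $(a,a')$ is near $z$. Hence $d(z,K)\le\ell_K$ for the component $K$ of the flow. By Lemma~\ref{lem:ends}(a), the family $\W$ and all the families in (L1) for $j,a,a'$ are local. Their walks have diameter at least $d(a,a')/2$.

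\emph{Near pairs follow $\gamma$.} Consider any near pair $(u,v)$ in this hop. The walks that visit $u$ weigh at least $1/4$, so one of them does not stray at $(g(u),D)$. It comes within $D/512$ of $u$. By~\eqref{eq:close}, $d(u,\gamma(g(u)))\le0.03D$. The same holds for $v$, and therefore
\[
0.94D\le|g(u)-g(v)|\le1.01D .
\]
Any midpoint has height within $0.674D$ of both $g(u)$ and $g(v)$. So its height lies between them, at least $D/4$ from each.

Assume by symmetry that $g(a)<g(a')$, and let $I=[g(a)+b(a)/4,\,g(a')-b(a')/4]$. By induction down the recursion, every near pair has $g(u)<g(v)$, and $I$ contains the height of its midpoint and the middle tenth $J$ of $[g(u),g(v)]$. Every walk in the families above starts within $b(a)/512$ of $a$ and ends within $b(a')/512$ of $a'$. So it crosses all heights within $r$ of $I$.

\emph{Proof of (a).} For $h\in J$, let $m$ be the $(j-1)$-cell containing $\gamma(h)$. Then $d(u,m)\le0.03D+0.556D+0.002D<2D/3$, and likewise for $v$. So $m$ is in the list (L1).

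Take a walk from one of the families that strays at neither $(h,\rho)$ nor $(h,r)$. By~\eqref{eq:close}, it visits $m$ every time it is at height $h$. Consider a subwalk in $B(m,r)$ whose endpoints are at least $1.5r$ apart. Their heights are within $1.03r$ of $h$, and by~\eqref{eq:close} they differ by at least $1.45r$. So the subwalk crosses height $h$ and visits $m$. Thus the walk visits $m$ and does not skip it.

By~\eqref{eq:stray}, the defect of $m$ is at most $\omega(h)$, and this is at most $W(z)$ on half of $J$. In stage~2 this proves the claim. In stage~1 we have $D>\rho_j=\Gamma\rho$. So $\Omega(\Gamma)\ge M$ cells of the list have defect at most $W(z)$, and by $\Ev$ so does some gate in the list.

\emph{Proof of (b).} Now $D\le10r$, so $g(u)$ and $g(v)$ are within $1010r$ of $h_0$. Repeating the first argument with $r$ in place of $D$ shows that $u$ and $v$ are within $0.03r$ of $\gamma(g(u))$ and $\gamma(g(v))$ respectively. Both cells are midpoints of near pairs. By (a), their scores are at least $\val-W(z)$.

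Take a walk of $\W$ that skips neither $u$ nor $v$ and does not stray at $(g(u),r)$. It has a subwalk that goes from height $g(u)-0.8r$ to height $g(v)+0.8r$ and stays between these heights. By~\eqref{eq:close}, this subwalk lies in $B(u,2\rho_j)$. It contains in turn a piece that goes from height $g(u)-0.8r$ to height $g(u)+0.8r$ and stays between them. The piece lies in $B(u,r)$ and its endpoints are more than $1.5r$ apart, so it visits $u$. Similarly the subwalk visits $v$. Hence the walk contributes to $\W'$. The walks that we excluded weigh at most $2W(z)+\omega_r(g(u))\le\Delta_j(z)$.

Finally, suppose that $z$ is in the shadow of an irregular link between $u$ and $v$. By Lemma~\ref{lem:ends}(c), it is not a closing link. If $d(u,v)\le\max\{b(u),b(v)\}$, then the cell with the larger $b$ is an end of the hop, which contradicts Lemma~\ref{lem:ends}(c). Otherwise $(u,v)$ is near $z$, and by (a) the link is not bought.
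\end{proof}

\paragraph{Paying for the thresholds.}

Regular links are caused by rejections. Whenever a threshold can cause a rejection near a point, it also raises the value of the hops that survive there. That value can fall again only through the losses $\Delta_j$.

\begin{lemma}\label{lem:thresholds}
Taking the expectation over the thresholds, $\sum_{j\ge4}\E|X_j^{\rm reg}|=O(\alpha Y)$.
\end{lemma}
\begin{proof}
Consider the non-initial hops of level $j$, over all flows in $S$, that have an end within $10\rho_{j+1}$ of $z$. Let $U_j(z)\in[1/2,1]$ be their least value, or $1$ if there are none. This depends only on the thresholds of levels above $j$. For $z\in F_{j+6}$ let $\psi_j=U_j(z)-\Delta_j(z)$.

Suppose that a pair reaches Step~\ref{st:child} in a hop of level $j$, and has a cell within $10\rho_j$ of $z$. We claim that its family $\W'$ has weight at least $\psi_j$. This is trivial if $z$ is bad. If $z$ is good, the pair is near $z$. Its hop is either initial or has an end within $10\rho_j+2\rho_{j+1}$ of $z$, so its value is at least $U_j(z)$. The claim follows from Lemma~\ref{lem:near}(b).

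The claim has two consequences. First, a point of $X_j^{\rm reg}$ is within $3\rho_j$ of a rejected pair, so $z\in X_j^{\rm reg}$ implies $\phi_j>\psi_j$. Second,
\[
U_{j-1}(z)\ \ge\ \min\{1,\max\{\psi_j,\phi_j\}\}\ =\ \psi_j+(\phi_j-\psi_j)_+-(\phi_j-1)_+ .
\]
The threshold $\phi_j$ is independent of $\psi_j$. Since the exponential distribution is memoryless, $\alpha\,\E(\phi_j-\psi_j)_+\ge\Pr[\phi_j>\psi_j]$. Also $\alpha\,\E(\phi_j-1)_+=e^{-\alpha/2}=1/k$. Therefore
\[
\Pr[z\in X_j^{\rm reg}]\ \le\ \alpha\,\E[U_{j-1}(z)-U_j(z)]+\alpha\Delta_j(z)+1/k .
\]
Sum this over a maximal run of consecutive levels $j$ with $z\in F_{j+6}$. The first term telescopes, so the sum is at most $\alpha/2+1+\alpha\sum_j\Delta_j(z)$. Now integrate over $z$. The number of runs has integral $O(|Z|)$ by Lemma~\ref{lem:F}(a). The terms $\Delta_j$ contribute $O(\alpha Y)$ by~\eqref{eq:Delta} and Lemma~\ref{lem:nu}.
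\end{proof}

These lemmas together give the rounding theorem.

\begin{theorem}\label{thm:round}
Let $G$ be an $n$-node graph from a sparsely partitionable family. There is a randomized polynomial-time procedure that, using shared random bits, maps each unit flow $x$ to a path $P(x)$ between its ends. For every finite set $S$ of unit flows,
\[
\E\,\Bigl|\bigcup_{x\in S}P(x)\Bigr|\ \le\ O(\log\log n)\sum_e c_e\max_{x\in S}x_e .
\]
\end{theorem}
\begin{proof}
By the preprocessing, we may assume that $S$ lies in one group. Fix gates for which $\Ev$ holds. At level $3$ all links are irregular, and $|X_3^{\rm irr}|\le|F_9|=O(|Z|)$. For $j\ge4$, Lemma~\ref{lem:near} gives $|X_j^{\rm irr}|=O(|\nu_j|+|Z|/\Gamma)$. By Lemmas~\ref{lem:nu}, \ref{lem:links} and~\ref{lem:thresholds}, the expected length of the union of all links is $O(\log\Gamma+\alpha)\,Y=O(\log\log n)\,Y$. By Lemma~\ref{lem:Z}, $\E Y=O(|y|)$. If $\Ev$ fails, the union has length $O(n^6)|y|$, and this happens with probability $n^{-\omega(1)}$.
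\end{proof}

In uniform buy-at-bulk network design, terminal $t$ has a volume $q_t$. An edge used by the set $A$ of terminals costs $c_e\,\varphi(\sum_{t\in A}q_t)$, where $\varphi$ is concave and nondecreasing with $\varphi(0)=0$.

\begin{corollary}
In planar graphs, in graphs excluding a fixed minor, and in metrics of bounded doubling dimension, RAND with arbitrary demands and servers has a randomized $O(\log\log n)$ approximation. So does multicommodity uniform buy-at-bulk network design.
\end{corollary}
\begin{proof}
For RAND, solve the LP, round every flow $x_t$, and apply Theorem~\ref{thm:round} to $\{x_t:t\in T_p\}$ for each packet $p$.

More generally, let an edge used by $A$ cost $c_ef(A)$, where $f$ is a monotone submodular function given by a value oracle. The relaxation that minimizes $\sum_ec_e\int_0^1f(\{t:x_{t,e}\ge\theta\})\,d\theta$ over unit flows is convex, and can be solved by the ellipsoid method. For a coverage function it is the LP above. The rounding does not look at the packets. So it loses $O(\log\log n)$ whenever $f$ is within a constant factor of some coverage function, of any size.

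Buy-at-bulk costs have this property. On the finitely many relevant volumes, $\varphi$ is a nonnegative combination of functions $\min\{1,q/u\}$, and each of these is within a constant factor of $1-e^{-q/u}$. At $q=\sum_{t\in A}q_t$, the latter is the probability that $A$ meets a random set containing each $t$ independently with probability $1-e^{-q_t/u}$. This is a coverage function of $A$.
\end{proof}

\section{An $\Omega(\log\log n)$ lower bound for RAND}

In this section there is a single server. Each packet in our instance has a random highway, and each of its terminals follows the highway except at one hole. A terminal's flow bypasses the hole by detours at many scales, each of small weight. An integral solution has to choose one scale per terminal. We show that these choices cannot be sparse for all kinds of packets at once.

\paragraph{The instance.}

Let $k$ be a large power of $4$, let $m=\frac12\log_2k$, and let $\epsilon_i=2^i/k$ for $1\le i\le m$. The graph $G_0$ is an edge of length $1$. The graph $G_j$ consists of two \emph{branches} in parallel between a left and a right pole. Each branch is a series of $k$ copies of $G_{j-1}$. We use $G=G_k$, with the server at its right pole. This graph is series-parallel and has $n=\Theta((2k)^k)$ nodes, so $m=\Theta(\log\log n)$. The copies of $G_j$ in $G$ are the \emph{$j$-blocks}.

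A \emph{highway} $h$ is a shortest path between the poles of $G$. A random highway picks a branch of every block independently and uniformly. The branch of a block on $h$ that $h$ does not use is its \emph{side branch}. Fix a shortest path across every branch, and call the one across the side branch the \emph{detour} of the block. A \emph{position} $\xi\in\{1,\dots,k^k\}$ names an edge of $h$, and $B_j$ denotes the $j$-block containing that edge.

For $1\le j_0<j_1<k$, a \emph{profile} is a nonincreasing probability vector $(q_j)_{j_0<j\le j_1}$ that is proportional to a vector with entries in $\{\epsilon_1,\dots,\epsilon_m\}$. A highway, a position and a profile specify a terminal, provided that $B_{j_1}$ is not the first block of its branch. The terminal is located at the left pole of $B_{j_1}$, and its \emph{hole} is $B_{j_0}$. Its flow $x_t$ picks $j$ with probability $q_j$ and follows $h$ to the server, except that it crosses $B_j$ by the detour.

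Two specifications give the same terminal if they have the same hole, the same profile, and the same highway to the right of the location and outside the hole. Thus a terminal does not reveal the highway in its hole or behind it.

Let $T_i(h,\xi,j)$ be the set of terminals specified by $h$, $\xi$ and a profile for which $j_0\le j\le j_1$ and $q_{j'}\le\epsilon_i$ for all $j'\ge j$. A random packet of \emph{type} $i$ is drawn as follows. Choose a random highway $h$. For each $1\le j<k$ and each $j$-block $B$ on $h$, choose a random position $\xi_B$ in $B$. The packet is demanded by all terminals in the sets $T_i(h,\xi_B,j)$. The instance contains every such packet, with weight equal to its probability divided by $\epsilon_ik$.

\begin{lemma}\label{lem:frac}
Each packet $p$ has a random subgraph $H_p$ such that $\sum_pw_p\,\E|H_p|\le3mk^k$. For each $t\in T_p$, a path drawn from $x_t$ can be coupled with $H_p$ so that it always lies in $H_p$. In particular, the LP has value at most $3mk^k$.
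\end{lemma}
\begin{proof}
Let $p$ have type $i$, and let $Q=1/\epsilon_i$. Choose two independent uniform residues modulo $Q$. The subgraph $H_p$ contains the highway, and the detours of all its $j$-blocks for each $1\le j<k$ that is congruent to one of the residues. For each block $B$, it also contains the detours of the smaller blocks that contain $\xi_B$. Then $\E|H_p|\le(1+2\epsilon_ik+1)k^k\le3\epsilon_ik\cdot k^k$, which gives the first claim.

Let $t\in T_i(h,\xi_B,j)$, and let $J$ be the level picked by $x_t$. If $J<j$, the path lies in $H_p$. Otherwise we need $J$ to be congruent to one of the residues. The numbers $q_{j'}$ with $j'\ge j$ are nonincreasing and at most $\epsilon_i$. So their sums over any two residue classes differ by at most $\epsilon_i=1/Q$. For a set $A$ of $aQ$ residues, it follows that
\[
\Pr[J\ge j\text{ and }J\bmod Q\in A]\le a+a(1-a).
\]
The right side is the probability that one of the two chosen residues is in $A$. By Hall's theorem, the coupling exists.
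\end{proof}

\begin{lemma}\label{lem:int}
Every solution costs $\Omega(m^2k^k)$.
\end{lemma}
\begin{proof}
Fix a solution, which we may assume to consist of simple paths. A simple path to the server that enters a block at one pole crosses it through one branch. So the path of a terminal specified by $h$, $\xi$ and a profile does at least one of the following.
\begin{enumerate}[label=(\roman*),nosep]
\item It crosses the side branch of $B_j$ for some $j_0<j\le j_1$. We say that it \emph{marks} $j$.
\item It crosses the hole. We say that it marks $j_0$.
\item It crosses the block that precedes $B_{j_1}$ in its branch. We say that it marks $j_1$.
\end{enumerate}
Let $M_i(h,\xi)$ be the set of levels $j$ that are marked by some terminal in $T_i(h,\xi,j)$.

\emph{Marks are expensive.} Draw a packet of type $i$. Consider the $j$-block $B$ in a given place along its highway, and the preceding block $B^-$ if there is one in the same branch. Let $U_B$ be the event that some terminal of the packet crosses the side branch of $B$.

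Suppose that $j\in M_i(h,\xi_B)$. In case (i), $U_B$ occurs. The terminals relevant to case (ii) do not depend on the branch that $h$ chooses in $B$. So, given case (ii), $U_B$ has probability at least $1/2$. Likewise, given case (iii), $U_{B^-}$ has probability at least $1/2$. Hence
\[
\Pr[j\in M_i(h,\xi_B)]\le3\Pr[U_B]+2\Pr[U_{B^-}].
\]
The side branches of the blocks on $h$ are edge-disjoint, and crossing that of a $j$-block takes length $k^j$. Multiply by $k^j$ and sum over all blocks. The packet is carried on expected length at least $\frac15k^k\,\E[\#M_i(h,\xi)]$, where $h$ and $\xi$ are uniform.

\emph{Marks are plentiful.} With probability at least $1/e$, none of $B_1,\dots,B_{k-1}$ is first in its branch. Fix such $h$ and $\xi$. It suffices to show that $\sum_i\#M_i/(\epsilon_ik)>Lm$, where $L=m/200$.

Suppose not. Then at least $m/2$ indices $i$ have $\#M_i\le2L\epsilon_ik$. For such an $i$, the set $\{1,\dots,k-1\}\setminus M_i$ has at least $k/2$ elements, which form at most $3L\epsilon_ik$ intervals. For any $i$ and $j_0$, let $D_i$ be the number of consecutive levels $j_0,j_0+1,\dots$ that lie in $\{1,\dots,k-1\}\setminus M_i$. By the Cauchy--Schwarz inequality, for those $m/2$ indices the average of $D_i$ over $j_0$ is at least $1/(24L\epsilon_i)$. So we can fix $j_0$ with $\sum_i\epsilon_iD_i\ge m/(48L)>4$.

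Let $j_1=j_0+\max_iD_i-1$. For $j_0\le j\le j_1$, let $i(j)$ be the largest $i$ with $j<j_0+D_i$. The sequence $\epsilon_{i(j)}$ is nonincreasing. Since the $\epsilon_i$ grow geometrically,
\[
\sum_{j_0<j\le j_1}\epsilon_{i(j)}\ \ge\ \tfrac12\sum_i\epsilon_i(D_i-1)\ \ge\ 1 .
\]
Normalizing gives a profile with $q_j\le\epsilon_{i(j)}$. The terminal with this profile marks some level $j$ between $j_0$ and $j_1$, and it belongs to $T_{i(j)}(h,\xi,j)$. So $j\in M_{i(j)}$. This contradicts $j<j_0+D_{i(j)}$.
\end{proof}

\paragraph{From the gap to hardness.}

A unique game is a bipartite graph with a permutation $\pi_{uv}$ of $\{1,\dots,R\}$ on each edge. A labeling $\lambda$ satisfies the edge if $\lambda(v)=\pi_{uv}(\lambda(u))$. The Unique Games Conjecture~\cite{Kho02} says that for every $\zeta>0$ there is an $R$ for which the following is NP-hard: distinguish games in which a $1-\zeta$ fraction of the edges can be satisfied from games in which at most a $\zeta$ fraction can. A proof appears in the recent preprint~\cite{OAI26}. We state the conjecture as a hypothesis, so that the dependence is explicit.

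We also need a theorem of Mossel. Let $(X,X')$ be a pair of finite random variables with maximal correlation less than $1$, and let $\eta>0$. For all small enough $\beta>0$, the following holds for every $R$. Take $R$ independent copies of the pair. Let $f$ be a $[0,1]$-valued function of the copies of $X$, and $f'$ one of the copies of $X'$.
\begin{equation}\label{eq:mossel}
\text{If }\E f,\E f'\ge\eta\text{ and }\E[ff']<\beta,\text{ then }\mathrm{Inf}_i(T_{1-\beta}f)>\beta\text{ for some }i .
\end{equation}
Here $T_{1-\beta}$ is the noise operator and $\mathrm{Inf}_i$ is the influence of coordinate $i$. This is \cite[Theorem~1.14 and Proposition~1.15]{Mos10} applied to $T_{1-\beta}f$ and $f'$. The noise changes $\E[ff']$ by an amount that tends to $0$ with $\beta$, uniformly in $R$. Recall also that influences are convex, and that $\sum_i\mathrm{Inf}_i(T_{1-\beta}f)\le1/\beta$.

\begin{theorem}\label{thm:lower}
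There is a constant $c>0$ such that, for infinitely many $n$, some $n$-node series-parallel graph $G$ has the following properties. The LP for single-server RAND on $G$ has integrality gap at least $c\log\log n$. Under the Unique Games Conjecture, it is NP-hard to approximate single-server RAND on $G$ within a factor of $c\log\log n$.
\end{theorem}
\begin{proof}
The gap follows from Lemmas~\ref{lem:frac} and~\ref{lem:int}. For the hardness, treat the instance above as fixed. Let $\OPT$ be its optimal cost, let $\Lambda=3mk^k$, and let $N$ be the number of simple paths in $G$.

Choose a rational $\eta>0$ with $\eta\le1/N$, $4\eta\,\#T\le1$ and $2\eta|G|\sum_pw_p\le\Lambda$. Modify each $H_p$ so that, independently with probability $\eta$, it is all of $G$. Then each coupling in Lemma~\ref{lem:frac} has maximal correlation less than $1$. Choose $\beta$ so that~\eqref{eq:mossel} holds for all of them. Choose an integer $b$ with $(1-\beta)^b\le\eta$, and then choose $\zeta<\min\{\eta/b,\ \beta^3/(8N\,\#T)\}$.

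Given a unique game, we build a new instance on $G$. It has a terminal $(t,v,z)$, located at $t$, for each $t\in T$, each right vertex $v$, and each $R$-tuple $z$ of paths in the support of $x_t$. For an edge $uv$, let $z^{uv}$ be the tuple whose coordinate $\pi_{uv}(i)$ is $z_i$.

A new packet is drawn from an old packet $p$ as follows. Choose the left end $u$ of a random edge, independent random neighbors $v_1,\dots,v_b$ of $u$, and independent copies $H_1,\dots,H_R$ of $H_p$. The packet is demanded by every terminal $(t,v_a,z^{uv_a})$ with $t\in T_p$ and $z_i\subseteq H_i$ for all $i$. Its weight is $w_p$ times its probability. The instance has polynomial size, since $G$, $b$ and $R$ are fixed.

Suppose that $\lambda$ satisfies a $1-\zeta$ fraction of the edges. Route $(t,v,z)$ along $z_{\lambda(v)}$. If all the edges $uv_a$ are satisfied, the packet stays inside $H_{\lambda(u)}$. So the cost is at most $\Lambda+(\eta+b\zeta)|G|\sum_pw_p\le2\Lambda$.

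Now suppose that no labeling satisfies more than a $\zeta$ fraction, and fix any solution. Let $f_{v,t,P}(z)$ indicate that $(t,v,z)$ is routed along $P$. Let $f_{u,t,P}(z)=\E_v f_{v,t,P}(z^{uv})$, where $v$ is a random neighbor of $u$. The coordinates of $z$ are drawn independently from $x_t$. For each $u$ and $t$, choose a path $P(u,t)$ for which $f_{u,t}:=f_{u,t,P(u,t)}$ has mean at least $1/N$.

Call $u$ \emph{influential} if $\mathrm{Inf}_i(T_{1-\beta}f_{u,t})>\beta$ for some $t$ and $i$, and give it the label $i$. By convexity, for at least a $\beta/2$ fraction of its neighbors $v$, coordinate $\pi_{uv}(i)$ has influence at least $\beta/2$ on some $T_{1-\beta}f_{v,t,P}$. Each $v$ has at most $2N\,\#T/\beta^2$ such coordinates, and we label it with a random one. If $u$ were influential with probability at least $1/2$, this would satisfy more than a $\zeta$ fraction of the edges in expectation. So $u$ is influential with probability less than $1/2$.

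Fix a vertex $u$ that is not influential, a packet $p$, and $t\in T_p$. Let $f'$ indicate that $\E[f_{u,t}(z)\mid H_1,\dots,H_R]<\beta$ under the coupling. Then $\E[f_{u,t}f']<\beta$, so $\E f'<\eta$ by~\eqref{eq:mossel}. Thus, with probability at least $1-\eta$, there is a tuple $z$ with $z_i\subseteq H_i$ for all $i$ and $f_{u,t}(z)\ge\beta$. Given this, with probability at least $1-\eta$ one of the terminals $(t,v_a,z^{uv_a})$ is routed along $P(u,t)$.

By a union bound, with probability at least $1/2$ the new packet is carried on all of $\bigcup_{t\in T_p}P(u,t)$. For each $u$, the paths $P(u,t)$ form a solution to the old instance. So the cost is at least $\OPT/4$. The ratio between the two cases is at least $\OPT/(8\Lambda)=\Omega(m)=\Omega(\log\log n)$.
\end{proof}

Theorems~\ref{thm:round} and~\ref{thm:lower} determine the integrality gap of RAND in planar graphs up to a constant factor. Under the Unique Games Conjecture they also determine its approximability, in terms of the number of nodes. Our analysis builds a separate forest for each packet, so it does not extend to arbitrary submodular edge costs. Whether those admit the same ratio remains open.

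\end{document}
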